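\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Isomorphisms of moduli of meromorphic Higgs bundles]{Isomorphisms between moduli spaces of meromorphic Higgs bundles}
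\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the algebraic isomorphisms, and the isomorphisms in codimension one, between moduli spaces of meromorphic Higgs bundles on curves of genus at least $6$. The rank $r\ge 2$, the degree and the type of the poles are arbitrary. Each such map is composed of an isomorphism of curves, a rescaling of the Higgs field, duality, a twist by a line bundle, Hecke modifications at the poles and an automorphism of the Jacobian which is trivial on its $r$-torsion. This gives a Torelli theorem for wild Hitchin systems: the underlying variety determines the curve, the poles and, up to one common scalar, the trace-free irregular types and residues. We also classify the isomorphisms between moduli spaces of $L$-twisted Higgs bundles.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective curve $C$ can be reconstructed from many of the moduli spaces attached to it. For the polarized Jacobian this is Torelli's theorem. For moduli spaces of vector bundles it goes back to \cite{MN68,NR75}, and their automorphisms were found in \cite{KP95}. Biswas and G\'omez \cite{BG03} recovered the curve from the moduli space of Higgs bundles, and Baraglia \cite{Bar16} determined the holomorphic automorphisms of that space when the determinant is fixed.

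Allowing the Higgs field to have poles of a prescribed type gives a much larger family of integrable systems \cite{Bot95,Mar94}. These are the Dolbeault spaces of wild nonabelian Hodge theory \cite{BB04}. Here very different data can produce the same space. On $\PP^1$, for instance, one system typically has presentations with different ranks and different numbers of poles. Boalch \cite[\S 1]{Boa17} proposed to classify these systems and their presentations, and there is a substantial theory in genus zero (see \cite{Dou24}).

In higher genus, the known results recover the curve and the position of the poles in certain cases. They concern $L$-twisted Higgs bundles \cite{BGL11}, parabolic Higgs bundles \cite{GL11,BGL16} and, recently, framed Higgs bundles \cite{Fr26}. To our knowledge, none of them recovers the irregular type or describes the isomorphisms. In this paper we do both, for every rank and every type of pole, in genus at least $6$.

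We record the behaviour at the poles in a \emph{polar type} $\tau$. It prescribes the ramification of the normalized spectral curve over each pole, together with the polar part of the eigenvalue one-form on each branch. This covers unramified and ramified irregular types, as well as semisimple and non-semisimple residues. After subtracting a scalar one-form from the Higgs field, $\tau$ may be assumed trace-free. We write $\SM(C,\tau,d)$ for the moduli space of trace-free Higgs bundles of type $\tau$ and degree $d$, and $\SM(C,\tau,\xi)$ for the one with determinant $\xi$. Precise definitions are in Section \ref{section:moduli}. Our first result is a Torelli theorem (Corollary \ref{cor:Torelli}).

\begin{theorem}\label{thm:intro1}
Let $\tau$ and $\tau'$ be trace-free polar types of ranks $r,r'\ge 2$ on curves $C$ and $C'$ of genus at least $6$. Suppose that $\SM(C,\tau,d)$ and $\SM(C',\tau',d')$ are isomorphic in codimension one. Then $r=r'$, and there are an isomorphism $\sigma:C\to C'$ and a constant $c\in\CC^*$ such that $\sigma^*\tau'=c\tau$. The same is true for the moduli spaces with fixed determinant.
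\end{theorem}

The map is not required to respect a symplectic form or a polarization. The main result describes the map itself (Theorem \ref{thm:maps}).

\begin{theorem}\label{thm:intro2}
In the situation of Theorem \ref{thm:intro1}, every isomorphism in codimension one between the moduli spaces is, as a rational map, a composition of
\begin{itemize}
\item transport along $\sigma$ and multiplication of the Higgs field by $c$,
\item possibly the duality $(E,\theta)\mapsto(E^\vee,\theta^t)$,
\item a twist by a line bundle on the curve,
\item Hecke modifications at the poles along branches of the spectral curve, and
\item if the determinant is not fixed, the transformation $\SA_\rho$ attached to an automorphism $\rho$ of the Jacobian which is trivial on the $r$-torsion.
\end{itemize}
\end{theorem}

We prove these statements allowing extra affine factors on both sides, so they also apply when the trace is not fixed. The proof only needs a positivity property of the Hitchin base. That property also holds in genus $1\le g\le 5$ when there are enough poles (Remark \ref{rmk:lowgenus}), and for Higgs fields with values in a line bundle $L$ of large enough degree. In the latter case we obtain the following (Corollary \ref{cor:twisted}).

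\begin{theorem}\label{thm:intro3}
Let $C$ and $C'$ have genera $g,g'\ge 1$, let $\deg L\ge g+4$ and $\deg L'\ge g'+4$, and let $r,r'\ge2$. Then $\SM(C,L,r,d)\cong\SM(C',L',r',d')$ if and only if $r=r'$, $(C,L)\cong(C',L')$ and $d'\equiv\pm d \pmod r$.
\end{theorem}

We do not treat the remaining cases of low genus, or the de Rham and Betti spaces.

Let us outline the argument. The regular functions on the moduli space recover the Hitchin map, and hence the Prym variety $P$ of the generic spectral curve $X$. Among the divisors where $P$ has bad reduction, exactly one is not unirational, and it has a fibration over $C$ with rational fibres. This recovers $C$; the discriminant is used in this way in \cite{Fr26}. The Jacobian of $X$ is obtained by gluing $P$ to $J(C)$ along $J(C)[r]$, and the main difficulty is to show that the gluing is preserved. To do so we specialize to spectral curves with two nodes. Their Prym varieties acquire new rational points, and the monodromy of those points, as the nodes move around $C$, determines the gluing up to sign. The classical Torelli theorem then recovers the cover $X\to C$, and a computation of units recovers the eigenvalue of the Higgs field. A different reconstruction, which starts from a family of Jacobians with a symplectic form, is due to Hurtubise \cite{Hur96}.

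Section \ref{section:moduli} defines the moduli spaces and places them in a common framework, and Section \ref{section:basic} lists the basic transformations. Section \ref{section:families} computes the Picard groups of several families of spectral curves. The Torelli theorems are proved in Section \ref{section:Torelli}. Section \ref{section:maps} contains the classification of maps and its consequences for automorphism groups.

\section{Moduli spaces of meromorphic Higgs bundles}
\label{section:moduli}

Let $C$ be a smooth complex projective curve of genus $g$, with canonical bundle $\omega_C$ and Jacobian $J$, and let $r\ge 2$. We first isolate the properties of a Hitchin base that we will use.

\begin{definition}
A \emph{spectral datum} of rank $r$ on $C$ is an affine space of polynomials
$$B=F_0+H^0(C,\SW)\subset\CC(C)[\lambda],$$
where $F_0=\lambda^r+a_2\lambda^{r-2}+\dots+a_r$ and $\SW$ is a vector bundle on $C$ whose generic fibre is the space of polynomials of degree at most $r-2$ over $\CC(C)$. It is \emph{positive} if $g\ge 1$ and
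\begin{equation}\label{eq:positive}
H^1(C,\SW(-Z))=0\quad\text{for every effective divisor $Z$ with }\deg Z\le 9.
\end{equation}
\end{definition}

We write $F_b$ for the polynomial corresponding to $b\in B$. Positivity has two consequences, which persist over any algebraically closed extension of $\CC$:
\begin{itemize}
\item the jet of $F_b-F_0$ along $Z$ can be prescribed freely in $\SW|_Z$ if $\deg Z\le 9$;
\item $\SW(-Z)$ is globally generated if $\deg Z\le 8$.
\end{itemize}

Let $B$ be positive and put $K=\CC(B)$. Let $X$ be the smooth projective curve over $K$ defined birationally by the generic polynomial $F_b$. It is geometrically integral by Lemma \ref{lemma:nodal}. Let $\pi:X\to C_K$ be the projection and $\Nm$ its norm map.

\begin{definition}
A \emph{model} of $B$ is a normal variety $\SM$ with a proper morphism $\SM\to B$ whose generic fibre is either a component $\Pic^\delta_{X/K}$ of the Picard scheme (\emph{fixed degree}), or the fibre of $\Nm$ over a point of $\Pic(C)$ (\emph{fixed determinant}).
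\end{definition}

The generic fibre is geometrically connected, again by Lemma \ref{lemma:nodal}. Hence Stein factorization gives $\SO(\SM)=\SO(B)$.

The first examples are twisted Higgs bundles. Given a line bundle $L$, Nitsure \cite{Nit91} constructed the moduli space of semistable pairs $(E,\theta)$ with $\theta:E\to E\otimes L$, and proved that its Hitchin map is proper. The pairs with a given smooth spectral curve are the direct images of line bundles on that curve \cite{BNR89}. We let $\SM(C,L,r,d)$ be the normalization of the closure of the set of trace-free pairs of rank $r$ and degree $d$ with smooth spectral curve. This is the whole trace-free moduli space whenever the latter is irreducible and normal. After trivializing $L$ at the generic point, it is a model of the datum with $F_0=\lambda^r$ and $\SW=\bigoplus_{i=2}^rL^i$. This datum is positive if $g\ge1$ and $\deg L\ge g+4$.

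We now fix the polar parts. Let $z$ be a local coordinate at $x\in C$, and put $R=\CC[[z]]$ and $Q=\CC((z))$.

\begin{definition}
A \emph{polar type} of rank $r$ at $x$ is an isomorphism class of pairs $(A,\eta)$, where
$$A=\prod_j\CC((u_j)),\qquad u_j^{e_j}=z,\qquad \sum_je_j=r,$$
and $\eta=(\eta_j)$ is a collection of meromorphic one-forms in the variables $u_j$, taken modulo holomorphic forms. It is \emph{trivial} if every $e_j$ is $1$ and $\eta=0$. It is \emph{trace-free} if the trace of $\eta$ is holomorphic. A polar type $\tau$ on $C$ is a choice of polar type at every point, trivial outside a finite set of \emph{poles}.
\end{definition}

Let $\SO_A=\prod_j\CC[[u_j]]$. A Higgs bundle $(E,\theta)$ \emph{has type} $\tau$ if $\theta$ is holomorphic away from the poles and, at each pole, the completion of $E$ is isomorphic to $\SO_A$, with $\theta$ acting by a representative of $\eta$. For example, diagonal principal parts correspond to $e_j=1$. A Jordan block of size $e$ in the residue corresponds to a branch with $e_j=e$ whose form is pulled back from $C$. Forms that are not pulled back give ramified irregular types. We denote by $c\tau$ the type obtained by multiplying every $\eta$ by $c\in\CC^*$.

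If some Higgs bundle $(E,\theta)$ has type $\tau$, then subtracting $\frac1r\operatorname{tr}\theta$ makes the type trace-free. We therefore consider only trace-free types. The Higgs fields of such a type are the sums of a trace-free one and an element of $H^0(\omega_C)$.

Fix a nonzero rational one-form $\varpi$ on $C$. By the characteristic polynomial of $\theta$ we mean $\det(\lambda-\theta/\varpi)$. The linearity of the Hitchin base in the next lemma is known in several forms \cite{KS14,BK18,DDP18}. We include a proof because we also need positivity.

\begin{lemma}\label{lemma:base}
A trace-free polar type $\tau$ determines a vector bundle $\SW$, which satisfies \eqref{eq:positive} if $g\ge 6$. Whenever $g\ge1$ and \eqref{eq:positive} holds, there is a positive spectral datum $B=F_0+H^0(\SW)$ with the following properties.
\begin{enumerate}
\item $B$ contains the characteristic polynomial of every trace-free Higgs bundle of type $\tau$.
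\item For general $b\in B$, the normalized spectral curve $X_b$ with the form $\lambda\varpi$ induces the type $\tau$ at every pole.
\item For general $b\in B$, the map $w\mapsto w\varpi/\partial_\lambda F_b$ identifies $H^0(\SW)$ with the space of holomorphic one-forms on $X_b$ of trace zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We work at a pole and rescale $\lambda$ so that $\varpi$ becomes $dz$. Write $\eta=a\,dz$ with $a\in A$. The holomorphic forms are $I\,dz$, where $I\subset A$ is the inverse different. Denote by a subscript $i$ the image of an element under the $i$-th of the $r$ homomorphisms $A\to\overline Q$ over $Q$, and put $\rho_i=\max_{\varepsilon\in I}|\varepsilon_i|\ge1$. Adding general constant multiples of the $du_j$ to $\eta$, we arrange that
$$|a_i-a_j|\ge\max(\rho_i,\rho_j)\qquad(i\ne j).$$
Subtracting an element of $R$, we also arrange that $a$ has trace zero. Let $G_\varepsilon$ be the characteristic polynomial of $a+\varepsilon$, and put $G=G_0$. Consider the lattice
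$$\SV=\{w\in Q[\lambda]\;:\;\deg w<r,\ w(a)\in \partial_\lambda G(a)\,I\}.$$
It is defined by the inequalities $|w(a_i)|\le\rho_i\prod_{j\ne i}|a_i-a_j|$.

For $\varepsilon\in I$ we have $|G_\varepsilon(a_i)|=|\varepsilon_i|\prod_{j\ne i}|a_i-a_j-\varepsilon_j|$, so $G_\varepsilon-G\in\SV$. Thus $\varepsilon\mapsto G_\varepsilon-G$ is a polynomial map $I\to\SV$ between free $R$-modules of rank $r$. Its coefficients are in $R$, because the residue field is infinite. Its differential at $\varepsilon$ sends $\dot\varepsilon$ to a polynomial $w$ with
$$w(a+\varepsilon)=-\dot\varepsilon\,\partial_\lambda G_\varepsilon(a+\varepsilon).$$
At $\varepsilon=0$ this is an isomorphism $I\to\SV$. By Hensel's lemma, every element of $G+\SV$ whose class modulo $z\SV$ lies in a suitable Zariski neighbourhood of that of $G$ has the form $G_\varepsilon$, with the differential invertible at $\varepsilon$. Such a $G_\varepsilon$ is separable, and
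\begin{equation}\label{eq:lattice}
\SV=\{w\;:\;\deg w<r,\ w(a+\varepsilon)\in\partial_\lambda G_\varepsilon(a+\varepsilon)\,I\}.
\end{equation}

Define the completion of $\SW$ at a pole to be the part of $\SV$ of degree at most $r-2$. At any other point, take the polynomials of degree at most $r-2$ with coefficients in $R$, again after rescaling $\lambda$. Since $|a_i-a_j|\ge1$ for $i\ne j$, the lattice $\SV$ contains $\partial_\lambda^kG$ for $1\le k\le r$. This polynomial has degree $r-k$ and constant leading coefficient. So the filtration of $\SW$ by degree has as quotients line bundles containing $\omega_C^2,\dots,\omega_C^r$. This gives \eqref{eq:positive} when $4g-4-9\ge2g-1$, that is, when $g\ge6$.

Consider the monic trace-free polynomials which lie in $G+\SV$ at the poles and are holomorphic elsewhere. They form a torsor under $\SW$, which has a section $F_0$ since $H^1(\SW)=0$. This defines $B$ and proves (1). As $\SW$ is globally generated, a general $F_b$ is of the form $G_\varepsilon$ at each pole, which proves (2).

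Away from the poles a general spectral curve is smooth by Bertini's theorem, so there its different is generated by $\partial_\lambda F_b$. Together with \eqref{eq:lattice}, this shows that a polynomial $w$ of degree less than $r$ satisfies the local conditions exactly when $w\varpi/\partial_\lambda F_b$ is holomorphic. Finally, the trace of $w/\partial_\lambda F_b$ is the coefficient of $\lambda^{r-1}$ in $w$. This proves (3).
\end{proof}

We call $\tau$ \emph{positive} if $g\ge 1$ and \eqref{eq:positive} holds. In that case, for general $b$, the Higgs bundles of type $\tau$ with characteristic polynomial $F_b$ correspond bijectively to the line bundles $N$ on $X_b$, through $N\mapsto(\pi_*N,\lambda\varpi)$. They are stable because $F_b$ is irreducible. We let $\SM(C,\tau,d)$ be the normalization of the closure of the set of those of degree $d$, taken in Nitsure's moduli space for a sufficiently positive twist of $\omega_C$. The spaces $\SM(C,\tau,\xi)$ and $\SM(C,L,r,\xi)$ with determinant $\xi$ are defined in the same way.

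All these spaces are models, by properness of the Hitchin map. So is any normal variety with a proper birational morphism to one of them. In particular, our results are not affected by partial resolutions coming from parabolic structures.

\begin{remark}\label{rmk:lowgenus}
Suppose that the principal parts are diagonal with distinct leading coefficients, and let $D$ be the divisor of poles. Then $\SW=\bigoplus_{i=2}^r\omega_C^i((i-1)D)$. So $\tau$ is positive as soon as $g\ge1$ and $2g-2+\deg D\ge10$.
\end{remark}

\section{Basic transformations of Higgs bundles}
\label{section:basic}

An \emph{equivalence} between spectral data $B$ and $B'$ of the same rank consists of an isomorphism $\sigma:C\to C'$ and a function $t\in\CC(C)^*$ such that
$$\sigma^*B'=\{t^rF(\lambda/t)\;:\;F\in B\}.$$
It induces an isomorphism $B\to B'$ and an isomorphism $f:X\to X'$ of generic spectral curves.

Let $\rho$ be an automorphism of the abelian variety $J$ which is the identity on $J[r]$. Then $\rho=\id+r\wt\rho$ for a unique endomorphism $\wt\rho$. Choose $\Lambda\in\Pic^\delta(C)$, and for $N\in\Pic^\delta_{X/K}$ put
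$$\SA_\rho(N)=N\otimes\pi^*\wt\rho(\Nm(N)\otimes\Lambda^{-1}).$$
Its inverse is $\SA_{\rho^{-1}}$. On Higgs bundles it is the twist by $\wt\rho(\det E\otimes\xi^{-1})$, for a suitable fixed $\xi$. Transformations of this kind appear in \cite{KP95} for vector bundles, and we use the formula of \cite[\S5]{Alf21}.

\begin{definition}
A \emph{basic transformation} is a birational map between models which is given on generic fibres by
\begin{equation}\label{eq:basic}
N\longmapsto f_*\Big(\SA_\rho(N)^{\pm1}\otimes\pi^*\zeta\otimes\SO_X\big(\textstyle\sum n_pp\big)\Big).
\end{equation}
Here $f$ comes from an equivalence, $\zeta\in\Pic(C)$, and the $p$ are closed points of $X$ lying over complex points of $C$. For fixed determinant we take $\rho=\id$.
\end{definition}

The twist by $\SO_X(-p)$ replaces $E=\pi_*N$ by the kernel of $E\to N|_p$, so it is a Hecke modification. If $x$ is not a pole, or in the $L$-twisted case, the fibre of $X$ over $x$ is defined by the generic trace-free polynomial. It is then a single closed point, and the modification is just a twist by $\SO_C(-x)$. The dual of $\pi_*N$ is $\pi_*(N^{-1}\otimes\omega_{X/C})$. By Lemma \ref{lemma:generic}, $\omega_{X/C}$ is one of the twists allowed in \eqref{eq:basic}, so the sign corresponds to duality.

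\section{Families of spectral curves}
\label{section:families}

Let $B$ be a positive spectral datum. Choose a dense affine open subset $C^\circ\subset C$ with an \'etale coordinate $z$, over which $F_0$ is regular and $\SW=\bigoplus_{i\le r-2}\SO\lambda^i$. Put $D=C\setminus C^\circ$.

The space $\CC F_0\oplus H^0(\SW)$ defines a rational map from $C\times\PP^1$ to a projective space, which is regular over $C^\circ$. We resolve it by blowing up points over $D$, and obtain a smooth surface $\pi:Y\to C$ with a base point free linear system. Let $Y_b$ be the member given by $F_b$. Over $C^\circ$ it is the curve $F_b=0$.

Let $Y^\circ$ be the complement of the common zero locus of $H^0(\SW)$. It contains every $Y_b$, and it is disjoint from the closure of the section $\lambda=\infty$. By global generation, we have the following.
\begin{equation}\label{eq:free}
\begin{gathered}
\text{If $\deg Z\le8$, then the elements of $H^0(\SW(-Z))$ vanish on $\pi^{-1}(Z)$}\\
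\text{and have no other common zero in $Y^\circ$.}
\end{gathered}
\end{equation}

By a \emph{tower} over a smooth variety we mean an iterated bundle of affine spaces. A tower has the same units and the same Picard group as its base.

We say that $Y_b$ is \emph{$m$-nodal} if it is integral, its singular points are exactly $m$ nodes lying over distinct points of $C^\circ$, and $\pi$ is unramified on their branches. Let $k\supset\CC$ be algebraically closed, let $0\le m\le2$, and let $x_1,\dots,x_m\in C^\circ(k)$ be distinct. Let $T$ be the $k$-variety of tuples $(b,(\lambda_i,\mu_i)_{i\le m})$ such that $F=F_b$ satisfies
\begin{equation}\label{eq:node}
F=F_\lambda=F_z=0,\qquad F_{zz}+2\mu_iF_{z\lambda}+\mu_i^2F_{\lambda\lambda}=0\qquad\text{at }(x_i,\lambda_i),
\end{equation}
where subscripts denote derivatives. Thus $\mu_i$ is the slope of a branch at the singular point $(x_i,\lambda_i)$. If $r=2$, the equation $F_\lambda=0$ just says that $\lambda_i=0$. Apart from this, the equations are independent linear conditions on the jets of $F$ along $3x_i$. So $T$ is a tower over a point. Likewise, if we omit the $\mu_i$ or let the $x_i$ vary, we get towers over a point or over the space of the $x_i$.

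\begin{lemma}\label{lemma:nodal}
The $m$-nodal curves form a dense open subset of $T$. For each of them, with normalization $\wt Y_b$, the map $\pi^*:J\to J(\wt Y_b)$ is injective and the kernel of $\Nm:J(\wt Y_b)\to J$ is connected.
\end{lemma}

\begin{proof}
Choose a further point $x_0\in C^\circ(k)$. Choose also a monic trace-free polynomial $h\in\CC[\lambda]$ of degree $r$ with one double root and no other multiple root. Put $z_i=z-z(x_i)$. Let $B_1\subset B_k$ be defined by
\begin{equation}\label{eq:Eisenstein}
F\equiv\lambda^r-z_0\pmod{z_0^2},\qquad F\equiv h(\lambda)-z_i^2\pmod{z_i^3}\quad(1\le i\le m).
\end{equation}
It is a coset of $H^0(\SW(-Z))$, where $Z=2x_0+3\sum x_i$ has degree at most $8$. A choice of slopes embeds it in $T$. Every polynomial in $B_1$ is irreducible, by Eisenstein's criterion at $x_0$.

By \eqref{eq:free} and Bertini's theorem, a general member of $B_1$ is smooth outside $\pi^{-1}(Z)$ and has no vertical component. By \eqref{eq:Eisenstein} it is $m$-nodal. This is an open condition on $T$, which is irreducible.

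The same member is totally ramified over $x_0$. So it does not factor through a nontrivial \'etale cover of $C$, and $\pi^*$ is injective \cite[Proposition 11.4.3]{BL04}. The normalizations form a smooth family over the $m$-nodal locus, so $\ker\pi^*\subset J[r]$ is constant on it. The last statement follows because $\Nm$ is dual to $\pi^*$.
\end{proof}

Let $P=\ker(\Nm)\subset J(X)$ be the Prym variety over $K$, and let $\Xi$ be the restriction to $P$ of the principal polarization. Since $\pi^*$ is injective, the standard theory \cite[Chapter 12]{BL04} shows that $\Xi$ has kernel $P\cap\pi^*J=\pi^*J[r]$, that
\begin{equation}\label{eq:gluing}
J(X)=(J\times P)/\{(\alpha,-\pi^*\alpha)\;:\;\alpha\in J[r]\},
\end{equation}
and that the principal polarization pulls back to the product of $r\Theta_C$ and $\Xi$.

Imposing the first congruence of \eqref{eq:Eisenstein} at four points gives a smooth member with four totally ramified points. Hence $\dim P\ge(r-1)(g+1)>g$. The kernel of $\Xi$ therefore contains no subgroup $P[n]$ with $n>1$, so $\Xi$ is primitive.

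We will also use the variety
\begin{equation}\label{eq:pairs}
S=\{(b,x,\lambda_1,\lambda_2)\;:\;x\in C^\circ,\ (\lambda-\lambda_1)(\lambda-\lambda_2)\text{ divides }F_b(x,\lambda)\}.
\end{equation}
It is a tower over $C^\circ$. Indeed, for $r\ge3$ the divisibility imposes two independent linear conditions on $b$. For $r=2$ it imposes $\lambda_2=-\lambda_1$ and one linear condition.

The next lemma is an analogue of classical results on the Jacobian of a general hyperplane section of a surface (compare \cite{CvdG92}).

\begin{lemma}\label{lemma:generic}
We have $\End_K(P)=\ZZ$. Every $K$-point of $\Pic_{X/K}$ has the form $\pi^*\zeta\otimes\SO_X(\sum n_pp)$, with $\zeta\in\Pic(C)$ and the closed points $p$ lying over $D$.
\end{lemma}

\begin{proof}
By \eqref{eq:free}, the variety
$$\{(b,y,y')\;:\;y,y'\in Y_b,\ \pi(y)\ne\pi(y')\}$$
is a tower over an open subset of $Y\times Y$. Its generic fibre over $B$ is the complement of $X\times_CX$ in $X\times X$. The divisor $X\times_CX$ is pulled back from $C\times C$. It is the sum of the diagonal and one other component, because $S$ is irreducible. Moreover, $\Pic(Y\times Y)$ is generated by pullbacks from $C\times C$ and from the two factors. Hence $\Pic(X\times X)$ is generated by these pullbacks and the diagonal.

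A line bundle on $X\times X$ therefore induces an endomorphism of $J(X)$ of the form $n+\pi^*\circ\alpha\circ\Nm$. Here $n$ is the coefficient of the diagonal, and $\alpha\in\End(J)$ comes from the bundle on $C\times C$. This endomorphism acts on $P$ as $n$. Every endomorphism of $P$ has a nonzero multiple induced by a line bundle, so $\End_K(P)=\ZZ$.

Now let $u\in\Pic_{X/K}(K)$. The curve $X$ has a point over $K(X)$, so over that field $u$ is represented by a line bundle. Extend it to $X\times X$. The resulting morphism $X\to\Pic_{X/K}$ is constant, so $n+\pi^*\circ\alpha\circ\Nm=0$. This forces $n=0$ and $\alpha=0$. The bundle on $C\times C$ is then an exterior product, so $u$ is the restriction of a line bundle on $Y$. Finally, $\Pic(Y)$ is generated by $\pi^*\Pic(C)$, the components of the fibres over $D$, and the closure of $\lambda=\infty$. The last curve does not meet $X$.
\end{proof}

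For $x\in C^\circ$, let $\Delta_x\subset B$ be the closed set of those $b$ for which $Y_b$ has a singular point over $x$. Let $\Delta$ be the closure of $\bigcup_x\Delta_x$. The sets $\Delta$, $\Delta_x$ and $\Delta_{x_1}\cap\Delta_{x_2}$ are irreducible, since they are dominated by the towers described above.

\begin{lemma}\label{lemma:discriminant}
The set $\Delta$ is a hypersurface, and $P$ has bad reduction at its generic point. It is birational to the product of $C$ and an affine space, and the general fibres of $\Delta\dashrightarrow C$ are the $\Delta_x$. Every other hypersurface of bad reduction of $P$ is unirational.
\end{lemma}

\begin{proof}
The pairs $(b,y)$ with $y$ a singular point of $Y_b$ over $C^\circ$ form a tower over $C^\circ$ of dimension $\dim B-1$. By Lemma \ref{lemma:nodal}, a general such $Y_b$ is $1$-nodal, so this tower maps birationally to $\Delta$. The Jacobian of a $1$-nodal curve has toric rank one, while $J$ is constant. So $P$ has bad reduction along $\Delta$.

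Along any other hypersurface of bad reduction, $Y_b$ has a singular point $y$ over $D$. The set $\pi^{-1}(D)$ is a finite union of rational curves, and singularity at $y$ is an affine linear condition on $b$. Stratifying by the ranks of these linear systems, we see that the pairs $(b,y)$ form a finite union of rational varieties. One of them dominates the hypersurface.
\end{proof}

Now take $m=2$, and let $\wt X$ be the normalization of the generic curve over $k(T)$. Let $p_i\in\wt X$ be the branch of slope $\mu_i$ at the $i$-th node, and let $q_i$ be the other branch. Let $H\subset\Pic(\wt X)$ be the subgroup generated by the restrictions of the components of $\pi^{-1}(D)\subset Y$.

\begin{lemma}\label{lemma:twonodes}
The group $\Pic(\wt X)$ is generated by $p_1,q_1,p_2,q_2$, by $H$ and by $\pi^*\Pic(C_k)$. If $r\ge3$, the four points are linearly independent modulo $H+\pi^*\Pic(C_k)$.
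\end{lemma}

\begin{proof}
Remove the fibres over $x_1$ and $x_2$ from the universal curve over $T$. By \eqref{eq:free} for $Z=3x_1+3x_2$, what remains is a tower over an open subset of $Y_k$. So $\Pic(\wt X)$ is generated by $H$, by $\pi^*\Pic(C_k)$ and by the closed points over $x_1$ and $x_2$.

For $r\ge3$, the quotient $F(x_i,\lambda)/(\lambda-\lambda_i)^2$ is the generic monic polynomial of degree $r-2$ whose roots add up to $-2\lambda_i$. It is irreducible, so $\pi^*x_i-p_i-q_i$ is a single closed point. For $r=2$ this divisor is zero. This proves the first statement.

Suppose that $\sum(m_ip_i+m_i'q_i)$ lies in $H+\pi^*\Pic(C_k)$. Specialize this relation to the generic point of the subspace $B_1\subset T$ defined by \eqref{eq:Eisenstein}. It is then given by the divisor of a rational function $\phi$ on
$$V=\{(b,x,\lambda)\in B_1\times U\times\Af^1\;:\;F_b(x,\lambda)=0\},$$
where $U\subset C^\circ_k\setminus\{x_0,x_1,x_2\}$ is a dense open set. If $U$ is small enough, no component of the divisor of $\phi$ on $V$ dominates $B_1$.

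The morphism $V\to B_1$ is flat, and its fibres are geometrically integral by Eisenstein's criterion. So, after dividing by a rational function on $B_1$, we may assume that $\phi$ is a unit. As $V$ is a tower over $U$, we get $\phi\in k(C)$. Thus $m_ip_i+m_i'q_i$ is, as a divisor, a multiple of $\pi^*x_i$. For $r\ge3$ this forces $m_i=m_i'=0$.
\end{proof}

\section{Torelli type theorems}
\label{section:Torelli}

Let $\SM$ and $\SM'$ be models of positive spectral data $B$ and $B'$, both with fixed degree or both with fixed determinant. We call a birational map
$$\Phi:\SM\times\Af^n\dashrightarrow\SM'\times\Af^{n'}$$
\emph{admissible} if it identifies the rings of regular functions. By normality, every isomorphism in codimension one is admissible.

Fix an admissible $\Phi$. It induces an isomorphism $B\times\Af^n\cong B'\times\Af^{n'}$, which we use to identify both sides with one affine space $\mathbf B$. From now on, $K=\CC(\mathbf B)$. The results of Section \ref{section:families} hold over $\mathbf B$ with the same proofs, since the extra factor only adds one step to each tower.

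The generic fibres over $\mathbf B$ are torsors under abelian varieties, so $\Phi$ induces an isomorphism between them. Let $\psi$ be its linear part. It is an isomorphism $J(X)\to J(X')$ for fixed degree, and an isomorphism $P\to P'$ for fixed determinant.

\begin{lemma}\label{lemma:curve}
The map $\psi$ restricts to an isomorphism $(P,\Xi)\to(P',\Xi')$, and for fixed degree it maps $\pi^*J$ onto $\pi'^*J'$. Moreover, $r=r'$, and there is an isomorphism $\sigma:C\to C'$ such that $\Delta_x=\Delta'_{\sigma(x)}$ for general $x$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lemma:generic} and \ref{lemma:discriminant}, $P$ and $P'$ are simple over $K$ and have bad reduction somewhere on $\mathbf B$. So there are no nonzero homomorphisms, in either direction, between them and constant abelian varieties. Hence $\psi(P)=P'$ and, for fixed degree, $\psi(\pi^*J)=\pi'^*J'$. Since $\End_K(P)=\ZZ$, the polarizations $\Xi$ and $\psi^*\Xi'$ are proportional. Both are primitive, so they are equal.

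The hypersurfaces of bad reduction of $P$ and $P'$ coincide. As $g,g'\ge1$, Lemma \ref{lemma:discriminant} gives $\Delta=\Delta'$. A rational map from an affine space to $C$ or $C'$ is constant, so the two fibrations of $\Delta$ agree. This gives $\sigma$. In particular $g=g'$, and comparing the kernels of $\Xi$ and $\Xi'$ gives $r=r'$.
\end{proof}

Define $\beta:J[r]\to J'[r]$ by $\psi(\pi^*\alpha)=\pi'^*\beta(\alpha)$. The next lemma is the main step of the proof.

\begin{lemma}\label{lemma:torsion}
We have $\beta=\pm\sigma_*$ on $J[r]$.
\end{lemma}

\begin{proof}
Identify $C'$ with $C$ through $\sigma$. Shrink $C^\circ$ so that it serves for both data and $\Delta_x=\Delta_x'$ for every $x\in C^\circ$.

\emph{Step 1: specialization.} The closure of $\bigcup_{x_1\ne x_2}\Delta_{x_1}\cap\Delta_{x_2}$ is irreducible. Let $\kappa$ be its function field. By Lemma \ref{lemma:nodal}, both spectral curves over $\kappa$ are $2$-nodal. Their nodes lie over the same pair $\{x_1,x_2\}$ of independent generic points of $C$.

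Over the open subset of $\mathbf B$ where both curves are integral and nodal, the identity components of the kernels of the norm maps are semi-abelian schemes. A homomorphism of semi-abelian schemes over a dense open subset of a normal noetherian scheme extends uniquely to the whole scheme \cite[Chapter I, Proposition 2.7]{FC90}. So $\psi|_P$ specializes to an isomorphism over $\kappa$.

By Lemma \ref{lemma:nodal}, the kernel of the norm over $\kappa$ is connected. It is an extension of the Prym variety $\wt P$ of the normalization by a torus with character group $\ZZ(p_1-q_1)\oplus\ZZ(p_2-q_2)$. We obtain an isomorphism of the two tori, and an isomorphism $\psi:\wt P\to\wt P'$ over $\kappa$ which still satisfies $\psi\pi^*=\pi'^*\beta$ on $J[r]$.

Let $\kappa_0$ be the field over which the four branches are defined. It is the splitting field of the torus, so it is the same for both curves. It is also the function field of the tower \eqref{eq:node} over the space of pairs $(x_1,x_2)$. In particular, it is purely transcendental over $\CC(x_1,x_2)$. Since that tower is irreducible, $\Gal(\kappa_0/\kappa)$ consists of all eight permutations of the branches that respect their division into two pairs.

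Let $k$ be the algebraic closure of $\CC(x_1,x_2)$ in $\overline\kappa$, and put $\kappa_1=\kappa_0k=k(T)$. This is a Galois extension of $\kappa$. Put
$$\Gamma=\Gal(\kappa_1/\kappa),\qquad\Gamma_0=\Gal(\kappa_1/\kappa_0)\cong\Gal(k/\CC(x_1,x_2)).$$
Then $\psi:\wt P(\kappa_1)\to\wt P'(\kappa_1)$ is an isomorphism of $\Gamma$-modules.

\emph{Step 2: $\beta$ is a scalar.} Fix $o\in C(\CC)$ and choose $\zeta_i\in J(k)$ with $r\zeta_i=x_i-o$. For $\gamma\in\Gamma_0$, put $\chi_i(\gamma)=\gamma\zeta_i-\zeta_i$. The pullback to $C$ of multiplication by $r$ on $J$ is a connected cover. Hence $(\chi_1,\chi_2):\Gamma_0\to J[r]^2$ is surjective.

The curve $\wt X$ has a $\kappa_1$-point, so every $u\in\wt P(\kappa_1)$ is the class of a line bundle. By Lemma \ref{lemma:twonodes} we can write
$$u=\sum_i(m_ip_i+m_i'q_i)+h+\pi^*\zeta,\qquad h\in H,\quad\zeta\in\Pic(C_k).$$
Put $n_i=m_i+m_i'$. Since $\Nm u=0$ and $\Nm h$ is supported on $D$, the class $r(\zeta+n_1\zeta_1+n_2\zeta_2)$ is defined over $\CC$. So $\zeta+n_1\zeta_1+n_2\zeta_2$ is defined over $\CC$ as well, and
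\begin{equation}\label{eq:cocycle}
\gamma u-u=-\pi^*\big(n_1\chi_1(\gamma)+n_2\chi_2(\gamma)\big)\qquad(\gamma\in\Gamma_0).
\end{equation}

Consider the point
$$v=p_1-p_2+\pi^*(\zeta_2-\zeta_1)\in\wt P(\kappa_1).$$
Let $\nu_1,\nu_2$ be the integers $n_1,n_2$ in an expression for $\psi(v)$ on $\wt X'$. Applying \eqref{eq:cocycle} to $v$ and to $\psi(v)$ gives
$$\beta\circ(\chi_1-\chi_2)=\nu_1\chi_1+\nu_2\chi_2.$$
By surjectivity, $\beta$ is multiplication by $\nu_1$. As $\beta$ is bijective, this proves the lemma for $r=2$.

\emph{Step 3: the scalar is $\pm1$.} Let $r\ge3$. By Lemma \ref{lemma:twonodes}, $n_1$ and $n_2$ are well defined homomorphisms $\wt P(\kappa_1)\to\ZZ$. The group $\Gamma$ permutes them as it permutes $x_1$ and $x_2$. The same holds for their analogues $n_1',n_2'$ on $\wt P'(\kappa_1)$.

An element of $\Gamma$ which exchanges $p_1$ and $p_2$ changes the sign of
$$rv=r(p_1-p_2)-\pi^*(x_1-x_2).$$
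Since $n_1'+n_2'$ is $\Gamma$-invariant, it follows that $\nu_1+\nu_2=0$.

Let $\epsilon$ be the sign character of the action of $\Gamma$ on $\{x_1,x_2\}$. The space
$$\wt P(\kappa_1)\otimes\QQ\cong\big(\Pic(\wt X)/\pi^*\Pic(C_k)\big)\otimes\QQ$$
is spanned by the four branches and by $H$, on which $\Gamma$ acts trivially. A linear form on it which transforms by $\epsilon$ vanishes on $H$. It takes one value on $p_1,q_1$ and the opposite value on $p_2,q_2$. So it is a multiple of $n_1-n_2$.

The form $(n_1'-n_2')\circ\psi$ transforms by $\epsilon$. Evaluating it at $v$, we get
$$(n_1'-n_2')\circ\psi=\nu_1\,(n_1-n_2).$$
The same argument for $\psi^{-1}$ shows that $\nu_1$ has an integer inverse. Hence $\nu_1=\pm1$.
\end{proof}

\begin{lemma}\label{lemma:cover}
After composing $\sigma$ with an automorphism of $C'$, there is a $K$-isomorphism $f:X\to X'$ such that $\pi'f=\sigma\pi$ and $\psi|_P=\pm f_*|_P$.
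\end{lemma}

\begin{proof}
Write $\beta=s\sigma_*$ with $s=\pm1$. By \eqref{eq:gluing}, the pair $(s\sigma_*,\psi|_P)$ descends to an isomorphism $\Psi:J(X)\to J(X')$. It preserves the principal polarizations, and it satisfies $\Nm'\circ\Psi=s\sigma_*\circ\Nm$.

Over any field, an isomorphism between the polarized Jacobians of two curves of genus at least $2$ is induced, up to sign, by an isomorphism of the curves defined over that field \cite{Ser01}. So $\Psi=ef_*$, with $e=\pm1$ and $f$ defined over $K$.

It follows that $(\pi'f)_*=es(\sigma\pi)_*$. Embedding $C'$ in $J'$, we get $\pi'f=es\,\sigma\pi+a$ for some $a\in J'(K)$. The field $K$ is purely transcendental, so $a\in J'(\CC)$. The map $y\mapsto es\,y+a$ thus restricts to an automorphism of $C'$, and we compose $\sigma$ with it.
\end{proof}

For double covers with at least six branch points, the cover is known to be determined by its polarized Prym variety alone \cite{NO20}. The argument above works in every degree because it uses the whole family.

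\begin{theorem}[Torelli theorem for spectral data]\label{thm:Torelli}
The isomorphism $f$ comes from an equivalence $(\sigma,t)$ between $B$ and $B'$. In particular, two positive spectral data whose models are related by an admissible map are equivalent, and $n=n'$.
\end{theorem}

\begin{proof}
Identify $C'$ with $C$ through the isomorphism of Lemma \ref{lemma:cover}, and choose $C^\circ$ to serve for both data. The variety
$$\{(b,x,\lambda)\in\mathbf B\times C^\circ\times\Af^1\;:\;F_b(x,\lambda)=0\}$$
is a tower over $C^\circ$, and it is finite over $\mathbf B\times C^\circ$. It is therefore the normalization of $\mathbf B\times C^\circ$ in the function field of $X$. The same holds for $X'$, so $f$ extends to an isomorphism between these two varieties. Thus $\lambda'=h(\lambda)$ and $\lambda=h'(\lambda')$, for polynomials $h$ and $h'$ whose coefficients are regular on $\mathbf B\times C^\circ$.

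On the variety $S$ of \eqref{eq:pairs}, consider the divided difference
$$t=\frac{h(\lambda_1)-h(\lambda_2)}{\lambda_1-\lambda_2}.$$
It is a regular function, and the divided difference of $h'$ is its inverse. Since $S$ is a tower over $C^\circ$, the function $t$ is a unit on $C^\circ$.

Consequently $\lambda'-t\lambda$ is constant on the general fibre of $\pi$. Its trace is zero, so $\lambda'=t\lambda$. Hence $F'_b(\lambda)=t^rF_b(\lambda/t)$ for every $b\in\mathbf B$. As $\mathbf B$ surjects onto both $B$ and $B'$, the pair $(\sigma,t)$ is an equivalence.
\end{proof}

\begin{corollary}[Wild Torelli theorem]\label{cor:Torelli}
Suppose that $B$ and $B'$ come from positive trace-free polar types $\tau$ and $\tau'$. Then there is $c\in\CC^*$ such that $f^*(\lambda'\varpi')=c\,\lambda\varpi$, and $\sigma^*\tau'=c\tau$.
\end{corollary}

\begin{proof}
Identify the curves through $\sigma$ and take $\varpi'=\varpi$. The equivalence sends $w\in H^0(\SW)$ to $w'=t^rw(\lambda/t)$. On a general $X_b\cong X'_b$ we have
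$$\frac{w'\,\varpi}{\partial_\lambda F'_b}=t\,\frac{w\,\varpi}{\partial_\lambda F_b}.$$
By Lemma \ref{lemma:base}(3), multiplication by $t$ preserves the space of holomorphic one-forms of trace zero. This space is nonzero and finite dimensional, so $t$ is a constant $c$.

By Lemma \ref{lemma:base}(2), the type at a pole is induced by $(X_b,\lambda\varpi)$ for general $b$. The same is true at any other given point of $C$, since a general $X_b$ is unramified over it and the form is holomorphic there. Hence $\tau'=c\tau$.
\end{proof}

Every trace-free polar type in genus at least $6$ is positive by Lemma \ref{lemma:base}, so this proves Theorem \ref{thm:intro1}.

\section{Birational maps between moduli spaces of meromorphic Higgs bundles}
\label{section:maps}

It remains to determine what an admissible map does along the Hitchin fibres.

\begin{theorem}\label{thm:maps}
Let $\SM$ and $\SM'$ be models of positive spectral data, both with fixed degree or both with fixed determinant. Let $\Phi:\SM\times\Af^n\dashrightarrow\SM'\times\Af^{n'}$ be admissible. Then $n=n'$, and the first component of $\Phi$ is the projection to $\SM$ followed by a basic transformation. In particular, the admissible maps $\SM\dashrightarrow\SM'$ are exactly the basic transformations.
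\end{theorem}

\begin{proof}
By Theorem \ref{thm:Torelli} we may identify the two data, so that $f=\id$. By Lemma \ref{lemma:cover}, $\psi|_P$ is then a sign $e$.

Suppose that the degree is fixed. By Lemma \ref{lemma:curve}, $e\psi$ induces an automorphism $\rho$ of $\pi^*J\cong J$. It is defined over $\CC$, because $\End_K(J_K)=\End(J)$. It is the identity on $J[r]$, because $\pi^*J[r]\subset P$. The linear part of $\SA_\rho$ is $\id+\pi^*\circ\wt\rho\circ\Nm$. This is the identity on $P$ and equals $\rho$ on $\pi^*J$, so it coincides with $e\psi$. If the determinant is fixed, put $\rho=\id$.

In both cases, the morphism $N\mapsto\Phi(N)\otimes\SA_\rho(N)^{-e}$ from the generic fibre to $\Pic_{X/K}$ has linear part zero. So it is constant, and its value is a $K$-point. By Lemma \ref{lemma:generic}, this point has the form $\pi^*\zeta\otimes\SO_X(\sum n_pp)$. Thus $\Phi$ is given by \eqref{eq:basic}, and none of the ingredients depends on the factor $\Af^n$.

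Conversely, a basic transformation lies over an isomorphism $B\to B'$, so it is admissible.
\end{proof}

Theorem \ref{thm:intro2} follows from this theorem, Corollary \ref{cor:Torelli} and the description of basic transformations in Section \ref{section:basic}. In the twisted case, all basic transformations are regular.

\begin{corollary}\label{cor:twisted}
Under the hypotheses of Theorem \ref{thm:intro3}, every isomorphism in codimension one
$$\SM(C,L,r,d)\dashrightarrow\SM(C',L',r',d')$$
is an isomorphism. It is a composition of transport along an isomorphism $(C,L)\cong(C',L')$, a twist by a line bundle, some $\SA_\rho$, and possibly duality. Such a map exists if and only if $r=r'$, $(C,L)\cong(C',L')$ and $d'\equiv\pm d\pmod r$. The same holds for fixed determinants of degrees $d$ and $d'$, with $\rho=\id$.
\end{corollary}

\begin{proof}
Let $(\sigma,t)$ be the equivalence given by Theorem \ref{thm:Torelli}, and view $t$ as a rational map $L\dashrightarrow\sigma^*L'$. Then $t^r$ identifies $H^0(L^r)$ with $H^0(\sigma^*L'^r)$. Both bundles are globally generated, so $t$ is an isomorphism.

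Hecke modifications are twists by line bundles in this case, and $\omega_{X/C}=\pi^*L^{r-1}$. So Theorem \ref{thm:maps} gives the stated form of the map. Each of the four operations is invertible, is defined on families and preserves semistability. Hence the map is an isomorphism.

These operations replace $d$ by $\pm d$ plus a multiple of $r$, and every such degree occurs. Since $J$ is divisible, every determinant of such a degree occurs as well.
\end{proof}

Finally, a nonzero polar part leaves only finitely many rescalings, and the automorphism group becomes discrete.

\begin{theorem}
Let $\tau$ be a positive trace-free polar type such that $\eta$ is not holomorphic at some pole. Then $\Aut(\SM(C,\tau,\xi))$ has a finitely generated abelian subgroup of finite index. Its elements are compositions of Hecke modifications and twists by line bundles.
\end{theorem}

\begin{proof}
Since $g\ge1$, only finitely many automorphisms $\sigma$ of $C$ preserve the nonempty set of poles. For each of them, comparing the leading coefficients of the polar parts leaves only finitely many $c$ with $\sigma^*\tau=c\tau$.

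By Theorem \ref{thm:maps}, two automorphisms with the same $\sigma$, the same $c$ and the same sign differ by translation by an element of $P(K)$. So the automorphisms which are translations form a subgroup of finite index.

By Lemma \ref{lemma:generic}, an element of $P(K)$ has the form $\pi^*\zeta\otimes\SO_X(\sum n_pp)$, where $p$ runs over a finite set. Its norm is trivial, so the integers $n_p$ determine $\zeta$ up to $J[r]$. Therefore $P(K)$ is finitely generated.
\end{proof}

\end{document}
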